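\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\Res}{Res}

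\title{A discrete matrix Mikhailov model:\\ general solution and completeness of the Cauchy matrix solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Lax pair for the discrete Mikhailov model of Zhao, Mu and Zhang, and extend its zero-curvature equation to a multidimensionally consistent system for rectangular matrix fields on $\mathbb{Z}^d$. The Goursat problem of this system is solved in closed form, with a necessary and sufficient condition for solvability. The Cauchy matrix solitons are proved to be complete: a solution coincides on a finite box with a multi-soliton solution if and only if its boundary data satisfy a generic rank condition. In the scalar case $\ell_1+\ell_2+2$ solitons suffice on an $\ell_1\times\ell_2$ box, and $\ell_1+\ell_2+1$ may be needed. The Hermitian reduction is a discrete matrix Fokas-Lenells equation whose solutions exist on the whole lattice for all Goursat data. The semi-discrete and continuous matrix Mikhailov models arise as continuum limits.

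\begin{description}
\item[Keywords:] Mikhailov model, Cauchy matrix, Lax pair, Goursat problem, completeness of solitons
\item[Mathematics Subject Classification:] 37K60, 39A36
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

After a scaling of the coordinates, the Mikhailov model \cite{GIK} is the system
\begin{equation}\label{MM}
\mu_{xt}-4\mu-4\ii\mu\nu\mu_x=0,\qquad \nu_{xt}-4\nu+4\ii\mu\nu\nu_x=0 .
\end{equation}
It originates in work on the massive Thirring model \cite{Mik}. The reduction $\nu=\mu^*$ gives the Fokas-Lenells (FL) equation \cite{Fok,LF}, which also has integrable matrix versions \cite{GI}.

Zhao, Mu and Zhang \cite{ZMZ} applied the Cauchy matrix approach \cite{NAH,ZZ} to \eqref{MM}. With a tilde and a hat denoting unit shifts in $n$ and $m$, their lattice model is $F_1=F_2=0$, where
\begin{subequations}\label{ZMZ}
\begin{align}
F_1={}&(\wh\nu+\wt\nu)(\wh{\wt\mu}+\mu)(\wh{\wt\mu}+\wh\mu-\wt\mu-\mu)\nonumber\\
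&-\ii\big[(\wh\mu-\mu)P+(\wt\mu+\mu)Q+(\wt\mu-\wh{\wt\mu})\wh P+(\wh\mu+\wh{\wt\mu})\wt Q\big],\\
F_2={}&(\wt\mu+\wh\mu)(\nu^2-\wh{\wt\nu}{}^2)+(\mu+\wh{\wt\mu})(\wt\nu^2-\wh\nu^2)\nonumber\\
&-\ii\big[(\wt\nu-\nu)P+(\wh\nu+\nu)Q+(\wh\nu-\wh{\wt\nu})\wh P+(\wt\nu+\wh{\wt\nu})\wt Q\big],\\
P^2={}&4p^2-f^2,\quad Q^2=4/q^2-g^2,\quad f=(\wt\nu+\nu)(\wt\mu+\mu),\quad g=(\wh\nu-\nu)(\wh\mu-\mu).\label{PQ}
\end{align}
\end{subequations}
They obtained solitons and multiple-pole solutions, and asked for a Lax pair, for multidimensional consistency and for a one-field reduction. Mu and Zhao \cite{MZ} have since derived from the same scheme four further families of quadrilateral systems. These have a multivalued evolution and admit FL reductions. The scheme has also produced discrete Gerdjikov-Ivanov \cite{MZ-GI} and Thirring \cite{MWZ} models.

All these equations were found as relations satisfied by a family of special solutions. This leaves two more basic questions. What is the full set of relations obeyed by that family? And how much of the general solution does the family capture? We answer both, for matrix fields of any size and in any number of lattice directions. The results are as follows.
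\begin{itemize}
\item System \eqref{ZMZ} follows from a zero-curvature equation, and is equivalent to it wherever an explicit determinant is nonzero (Theorem \ref{thm-Lax}). This equation is the scalar case of a single-valued, multidimensionally consistent matrix system (Corollary \ref{cor-MDC}).
\item Every solution of the matrix system is expressed through its values on the coordinate axes by one Cauchy matrix formula (Theorem \ref{thm-G}).
\item A solution is exactly equal to a multi-soliton solution on a finite box if and only if a generic rank condition holds on the axes (Theorem \ref{thm-C}). This is our main result. It implies that every continuous local relation satisfied by the solitons follows from the zero-curvature equation.
\item Under the FL reduction no singularity occurs for any Goursat data, and the solitons remain complete (Theorem \ref{thm-R}). In particular \eqref{ZMZ} itself has global solutions with $\nu=\mu^*$ that depend on two free sequences.
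\end{itemize}

Several of our tools are known. Fully discrete Thirring models go back to \cite{NCQ}; see also \cite{CF}. The closest work is that of Tsuchida \cite{Tsu}, who obtained a matrix Thirring lattice, its Hermitian reduction and a Yang-Baxter map from binary Darboux matrices. Our Lax matrices are Darboux matrices of the same kind in another normalization, and we do not claim their refactorization or its generic Yang-Baxter property (cf.~\cite{SV}) as new. Treating square roots as edge variables follows \cite{AN}. The algebra of Sec.~\ref{sec-2-1} is a graded form of L.~A.~Sakhnovich's $S$-nodes \cite{Sak} and of realization theory \cite{BGK}. These have been used for discrete Dirac systems \cite{FKRS}, where explicit potentials correspond to rational Weyl functions \cite{FKKS}. Cauchy and Lyapunov matrices for the continuous FL equation appear in \cite{Mat,MY}. Solving a Goursat problem by combining the transfer matrices of the axes is Krichever's idea \cite{Kri}, carried out for discrete pseudospherical surfaces in \cite{Kob}.

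The lattice system and its Lax pair are set up in Sec.~\ref{sec-2}. The general solution and the completeness theorem occupy Sec.~\ref{sec-3}. We treat the reduction in Sec.~\ref{sec-4} and the continuum limits in Sec.~\ref{sec-5}, and close with some remarks in Sec.~\ref{sec-6}. The comparison with \eqref{ZMZ} is computed in the appendix.

\section{Discretization of the matrix Mikhailov model}\label{sec-2}

Fix $h,h'\geq1$ and put $\sigma=\diag(I_h,-I_{h'})$. We denote by $I_+$ the first $h$ columns and by $I_-$ the last $h'$ columns of $I_{h+h'}$. The spectral parameter is $\zeta$, and $\lambda=\zeta^2$.

\subsection{A graded Cauchy matrix scheme}\label{sec-2-1}

A \emph{node} of order $N$ is a tuple $\Sigma=(K,L,M,r,s)$, with $K,L,M\in\mathbb{C}^{2N\times2N}$, $r,s\in\mathbb{C}^{2N\times(h+h')}$ and $K,L$ invertible, that satisfies the Sylvester equation
\begin{equation}\label{SE}
KM-ML=rs^T
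\end{equation}
and is graded. This means that for some diagonal matrix $J$ with $N$ entries $1$ and $N$ entries $-1$, the matrices $K,L,M$ anticommute with $J$, while $Jr=r\sigma$ and $Js=s\sigma$. The node is \emph{regular} if $\det M\neq0$. It is \emph{separated} if $K$ and $L$ have disjoint spectra. In that case \eqref{SE} has exactly one solution $M$, which automatically anticommutes with $J$.

To a regular node we attach
\begin{equation}\label{W}
W_\Sigma(\zeta)=I+s^TM^{-1}(\zeta-K)^{-1}r .
\end{equation}
Equation \eqref{SE} can be written as $M^{-1}rs^TM^{-1}=(\zeta-L)M^{-1}-M^{-1}(\zeta-K)$. Together with the grading this gives
\begin{equation}\label{W-prop}
W_\Sigma^{-1}=I-s^T(\zeta-L)^{-1}M^{-1}r,\quad
\det W_\Sigma=\frac{\det(\zeta-L)}{\det(\zeta-K)},\quad
W_\Sigma(-\zeta)=\sigma W_\Sigma(\zeta)\sigma .
\end{equation}
Thus $W_\Sigma^{-1}$ belongs to the \emph{inverse node} $(L,K,M^{-1},M^{-1}r,-(M^{-1})^Ts)$, which is graded by $-J$. We write $S(W)$ for the coefficient of $\zeta^{-1}$ in $W$ at infinity. It is additive over products, and $S(W_\Sigma)=s^TM^{-1}r$ is block off-diagonal.

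Two nodes are \emph{equivalent} if they are related by
\[
(K,L,M,r,s^T)\mapsto(R_1KR_1^{-1},\,R_2LR_2^{-1},\,R_1MR_2^{-1},\,R_1r,\,s^TR_2^{-1}).
\]
This preserves regularity and $W_\Sigma$. Every node is equivalent to one in the normal form
\begin{equation}\label{NF}
K=\begin{pmatrix}0&\cK\\ I&0\end{pmatrix},\
L=\begin{pmatrix}0&I\\ \cL&0\end{pmatrix},\
M=\begin{pmatrix}0&M_2\\ M_1&0\end{pmatrix},\
r=\begin{pmatrix}r_1&0\\0&r_2\end{pmatrix},\
s=\begin{pmatrix}s_1&0\\0&s_2\end{pmatrix}.
\end{equation}
In this form \eqref{SE} reads $\cK M_1-M_2\cL=r_1s_1^T$, $M_2-M_1=r_2s_2^T$. Hence
\begin{gather}
\cK M_1-M_1\cL=r_1s_1^T+r_2s_2^T\cL,\qquad \cK M_2-M_2\cL=r_1s_1^T+\cK r_2s_2^T,\label{M12}\\
W_\Sigma=I+\begin{pmatrix}
s_1^TM_1^{-1}(\lambda-\cK)^{-1}r_1&\zeta s_1^TM_1^{-1}(\lambda-\cK)^{-1}r_2\\
\zeta s_2^TM_2^{-1}(\lambda-\cK)^{-1}r_1&s_2^TM_2^{-1}\cK(\lambda-\cK)^{-1}r_2
\end{pmatrix}.\label{W-NF}
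\end{gather}

Two nodes $\Sigma',\Sigma''$ can be combined in two ways, both with $r=\binom{r'}{r''}$ and $s=\binom{s'}{s''}$.
\begin{itemize}
\item The \emph{product} $\Sigma''\Sigma'$ of regular nodes has
\begin{equation}\label{prod}
K=\begin{pmatrix}K'&0\\ r''s'^TM'^{-1}&K''\end{pmatrix},\quad
L=\begin{pmatrix}L'&-M'^{-1}r's''^T\\0&L''\end{pmatrix},\quad
M=\begin{pmatrix}M'&0\\0&M''\end{pmatrix}.
\end{equation}
It is a regular node, and inverting the triangular matrix $\zeta-K$ gives $W_{\Sigma''\Sigma'}=W_{\Sigma''}W_{\Sigma'}$.
\item The \emph{direct sum} $\Sigma'\oplus\Sigma''$ has $K=\diag(K',K'')$ and $L=\diag(L',L'')$. It is defined when these have disjoint spectra, and $M$ is then found from \eqref{SE}.
\end{itemize}

The next two propositions are standard \cite{Sak,BGK}. We include the short proofs.

\begin{prop}\label{prop-quot}
Let $\Sigma$ be a node with
\[
K=\begin{pmatrix}K'&0\\ *&K''\end{pmatrix},\quad
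L=\begin{pmatrix}L'&*\\0&L''\end{pmatrix},\quad
M=\begin{pmatrix}M'&M_{12}\\M_{21}&M_{22}\end{pmatrix},\quad
r=\binom{r'}{r''},\quad s=\binom{s'}{s''},
\]
whose leading node $\Sigma'=(K',L',M',r',s')$ is regular. Put
\[
M^\circ=M_{22}-M_{21}M'^{-1}M_{12},\quad r^\circ=r''-M_{21}M'^{-1}r',\quad s^{\circ T}=s''^T-s'^TM'^{-1}M_{12}.
\]
Then the quotient $\Sigma/\Sigma'=(K'',L'',M^\circ,r^\circ,s^\circ)$ is a node. It is regular if and only if $\Sigma$ is, and then $W_\Sigma=W_{\Sigma/\Sigma'}W_{\Sigma'}$. If $\Sigma=\Sigma'\oplus\Sigma''$, then
\begin{equation}\label{eval}
s^{\circ T}z=W_{\Sigma'}(\zeta_0)s''^Tz\ \text{ if }L''z=\zeta_0z,\qquad
wr^\circ=wr''W^{-1}_{\Sigma'}(\zeta_0)\ \text{ if }wK''=\zeta_0w .
\end{equation}
\end{prop}

\begin{proof}
Apply the equivalence with
\[
R_1=\begin{pmatrix}I&0\\-M_{21}M'^{-1}&I\end{pmatrix},\qquad
R_2^{-1}=\begin{pmatrix}I&-M'^{-1}M_{12}\\0&I\end{pmatrix}.
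\]
It preserves the grading, the triangular shapes and the diagonal blocks of $K,L$. It turns $M,r'',s''$ into $\diag(M',M^\circ),r^\circ,s^\circ$. The last diagonal block of \eqref{SE} now says that $\Sigma/\Sigma'$ is a node, and the off-diagonal blocks say that $K,L$ have the form \eqref{prod}. This proves the first assertions. For a direct sum, \eqref{SE} gives $M_{12}z=(K'-\zeta_0)^{-1}r's''^Tz$ and $wM_{21}=wr''s'^T(\zeta_0-L')^{-1}$, and \eqref{eval} follows.
\end{proof}

A pair $(K,r)$ is \emph{controllable} if $wr\neq0$ for every left eigenvector $w$ of $K$.

\begin{prop}\label{prop-min}
In a regular separated node, $(K,r)$ is controllable. Two regular separated nodes with the same function $W$ are equivalent.
\end{prop}

\begin{proof}
If $wK=\kappa w$ and $wr=0$, then $wML=\kappa wM$, so $w=0$. If $Kz=\kappa z$ and $s^TM^{-1}z=0$, then $LM^{-1}z=\kappa M^{-1}z$, so $z=0$. Thus the realization \eqref{W} is controllable and observable. The same holds for the inverse node. By the state space similarity theorem \cite{BGK}, two controllable and observable realizations of one rational matrix function are similar. Applied to $W$ and to $W^{-1}$, the theorem gives $R_1$ relating the pairs $(K,r)$ and $R_2$ relating the pairs $(L,s^T)$. The matrices $M$ then correspond by uniqueness in \eqref{SE}.
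\end{proof}

\subsection{Lax matrices}\label{sec-2-2}

Let $a=\alpha^2$ and $b=\beta^2$ be distinct and nonzero. A node of order $h$ with $K^2=bI$ and $L^2=aI$ is \emph{elementary of type $(a,b)$}. Its normal form has $\cK=bI$, $\cL=aI$ and
\begin{equation}\label{M-el}
(b-a)M_1=r_1s_1^T+a\,r_2s_2^T,\qquad (b-a)M_2=r_1s_1^T+b\,r_2s_2^T .
\end{equation}
Let $\cE(a,b)$ be the set of functions $G=W_\Sigma$ of regular nodes of this type. If $G\in\cE(a,b)$, then $G^{-1}\in\cE(b,a)$. The matrices
\begin{equation}\label{G}
G^\flat:=(\lambda-b)G=\begin{pmatrix}\lambda+A&\zeta B\\ \zeta C&\lambda+D\end{pmatrix},\qquad G^\sharp:=(\lambda-a)G^{-1}
\end{equation}
are polynomial in $\zeta$, with $A,B,C,D$ constant. By \eqref{W-prop},
\begin{equation}\label{G-det}
G^\flat G^\sharp=(\lambda-a)(\lambda-b)I,\quad
\det G^\flat=(\lambda-a)^h(\lambda-b)^{h'},\quad
\det G^\sharp=(\lambda-a)^{h'}(\lambda-b)^{h}.
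\end{equation}

\begin{prop}\label{prop-el}
For $G\in\cE(a,b)$ the spaces
\begin{equation}\label{planes}
\cA=\im\binom{s_1^T}{\alpha s_2^T},\qquad \cB=\ker(r_1,\beta r_2)
\end{equation}
have dimensions $h$ and $h'$. They equal $\ker G^\flat(\alpha)$ and $\ker G^\flat(\beta)$, and they determine $G$. At both points $\alpha,\beta$ one has $\im G^\sharp=\ker G^\flat$ and $\ker G^\sharp=\im G^\flat$.
\end{prop}

\begin{proof}
The dimensions follow from $\det M_1\neq0$ and \eqref{M-el}. The space $\cA$ consists of the vectors $s^Tz$ with $Lz=\alpha z$, and \eqref{SE} gives $G(\alpha)s^Tz=0$. By \eqref{W-NF}, $G^\flat(\beta)$ has the right factor $(r_1,\beta r_2)$. The corank of a polynomial matrix at a point is at most the order of the zero of its determinant. So \eqref{G-det} turns these inclusions into equalities, and likewise the inclusions that follow from $G^\flat G^\sharp=G^\sharp G^\flat=0$ at $\alpha,\beta$. Finally, $\cA$ and $\cB$ determine the node up to equivalence.
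\end{proof}

Thus $\cE(a,b)$ is the Zariski open subset $\det M_1\det M_2\neq0$ of a product of two Grassmannians. A dense chart is given by $r_1=s_1=I$, $r_2=-\bx$, $s_2^T=\by$, where
\begin{equation}\label{chart}
\begin{aligned}
A&=-b+(b-a)(I-a\bx\by)^{-1},& B&=(a-b)(I-a\bx\by)^{-1}\bx,\\
C&=(b-a)\by(I-b\bx\by)^{-1},& D&=-a+(a-b)(I-b\by\bx)^{-1}.
\end{aligned}
\end{equation}
In this chart, and by continuity everywhere,
\begin{equation}\label{quad}
(A+a)(A+b)=ABC,\qquad (D+a)(D+b)=DCB .
\end{equation}
So $A$ and $D$ are matrix analogues of the square roots in \eqref{PQ}.

\subsection{Discrete matrix Mikhailov model}\label{sec-2-3}

Fix $2d$ distinct nonzero numbers $a_j=\alpha_j^2$, $b_j=\beta_j^2$, $j=1,\dots,d$. Let $T_j$ be the shift $\bn\mapsto\bn+\be_j$ on $\mathbb{Z}^d$, and $\Delta_j=T_j-1$. We place $u\in\mathbb{C}^{h\times h'}$ and $v\in\mathbb{C}^{h'\times h}$ on the vertices, and $A_j,D_j$ on the edges $(\bn,\bn+\be_j)$. The \emph{discrete matrix Mikhailov model} is
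\begin{subequations}\label{dM}
\begin{gather}
G_j:=\frac1{\lambda-b_j}\begin{pmatrix}\lambda+A_j&\zeta\Delta_ju\\ \zeta\Delta_jv&\lambda+D_j\end{pmatrix}\in\cE(a_j,b_j),\label{dM-a}\\
(T_iG_j)G_i=(T_jG_i)G_j .\label{dM-b}
\end{gather}
\end{subequations}
The off-diagonal blocks of \eqref{dM-b} are the quadrilateral equations
\begin{subequations}\label{field}
\begin{align}
(T_iA_j)\Delta_iu+(T_i\Delta_ju)D_i&=(T_jA_i)\Delta_ju+(T_j\Delta_iu)D_j,\\
(T_i\Delta_jv)A_i+(T_iD_j)\Delta_iv&=(T_j\Delta_iv)A_j+(T_jD_i)\Delta_jv .
\end{align}
\end{subequations}
The diagonal blocks relate the roots of \eqref{quad} on the four edges.

We write $U=\left(\begin{smallmatrix}0&u\\ v&0\end{smallmatrix}\right)$, so that $S(G_j)=\Delta_jU$. Each solution has a wave function $\Psi$ with $T_j\Psi=G_j\Psi$ and $\Psi(0)=I$. It satisfies $S(\Psi(\bn))=U(\bn)-U(0)$.

\subsection{Lax pair of the scalar model}\label{sec-2-4}

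Take $d=2$, $\bn=(n,m)$, $pq\neq0,\pm1$, and
\begin{equation}\label{special}
a_1=-b_1=\ii p,\quad a_2=-b_2=\ii/q,\qquad u=(-1)^n\nu,\quad v=-(-1)^n\mu .
\end{equation}

\begin{theorem}\label{thm-Lax}
For $h=h'=1$ and \eqref{special}, system \eqref{dM} is equivalent to
\begin{equation}\label{ZC}
\wh{\cU}\,\cV=\wt{\cV}\,\cU,
\end{equation}
where, with $P,Q$ on the edges subject to \eqref{PQ},
\begin{align*}
\cU&=\begin{pmatrix}\lambda-\frac12(f+\ii P)&-\zeta(\wt\nu+\nu)\\ -\zeta(\wt\mu+\mu)&-\lambda+\frac12(f-\ii P)\end{pmatrix},\\
\cV&=\begin{pmatrix}\lambda-\frac12(g+\ii Q)&\zeta(\wh\nu-\nu)\\ -\zeta(\wh\mu-\mu)&\lambda-\frac12(g-\ii Q)\end{pmatrix}.
\end{align*}
Equation \eqref{ZC} implies $F_1=F_2=0$. Conversely, $F_1=F_2=0$ implies \eqref{ZC} on each square where the $3\times3$ determinant $\delta$ defined after \eqref{lin} is nonzero.
\end{theorem}

The proof is in the appendix. It also shows that $\delta\neq0$ near the zero solution with $P=2p$, $Q=2/q$, and in the regime of the continuum limit.

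\begin{remark}
The converse needs some hypothesis. The functions $\mu=\nu=0$ solve \eqref{ZMZ} for any signs of $P=\pm2p$ and $Q=\pm2/q$ on the edges, whereas \eqref{ZC} then requires $\wh P=P$ and $\wt Q=Q$.
\end{remark}

\section{Explicit solutions}\label{sec-3}

For $\bl\in\mathbb{Z}^d_{\geq0}$ let $\Omega_{\bl}=\{\bn:0\leq n_j\leq\ell_j\text{ for all }j\}$ and $|\bl|=\sum_j\ell_j$.

\subsection{The general solution}\label{sec-3-1}

\emph{Goursat data} on $\Omega_{\bl}$ consist of $U(0)$ and an arbitrary matrix in $\cE(a_j,b_j)$ on each edge of the $j$-th axis, for every $j$. Let $\Sigma_{j,k}$ be a regular elementary node for the $k$-th edge of that axis, and put
\begin{equation}\label{Sigma-n}
\Sigma^{(j)}(n_j)=\Sigma_{j,n_j}\cdots\Sigma_{j,1},\qquad
\Sigma(\bn)=\Sigma^{(1)}(n_1)\oplus\cdots\oplus\Sigma^{(d)}(n_d).
\end{equation}
The node $\Sigma(\bn)$ is separated, and its entries are explicit. The matrices $r(\bn),s(\bn)$ are those of the edges, stacked. The diagonal blocks of the Cauchy matrix $M(\bn)$ are given by \eqref{prod}, and the others are
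\[
M^{(ij)}=-\sum_{\pm}\Res_{\zeta=\pm\alpha_j}(\zeta-K^{(i)})^{-1}r^{(i)}s^{(j)T}(\zeta-L^{(j)})^{-1}.
\]

\begin{theorem}\label{thm-G}
Goursat data extend to a solution of \eqref{dM} on $\Omega_{\bl}$ if and only if $\det M(\bn)\neq0$ for all $\bn\in\Omega_{\bl}$. The solution is then unique, and
\begin{equation}\label{general}
U(\bn)=U(0)+s(\bn)^TM(\bn)^{-1}r(\bn),\qquad \Psi(\bn)=W_{\Sigma(\bn)} .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that all $\Sigma(\bn)$ are regular. Order the blocks of $\Sigma(\bn+\be_j)$ so that the new edge comes last. Proposition \ref{prop-quot} applies with leading node $\Sigma(\bn)$, and the quotient is regular and elementary of type $(a_j,b_j)$. Hence
\[
G_j(\bn):=W_{\Sigma(\bn+\be_j)}W_{\Sigma(\bn)}^{-1}\in\cE(a_j,b_j).
\]
These matrices satisfy \eqref{dM-b} and take the prescribed values on the axes. Moreover $S(G_j)=\Delta_jU$ for $U$ in \eqref{general}.

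Conversely, let a solution be given and fix $\bn$. For each $j$ choose a monotone path from $0$ to $\bn$ that starts by running to $n_j\be_j$. Let $\Theta_j$ be the product of the elementary nodes along it. Each $\Theta_j$ is regular and separated, and $W_{\Theta_j}=\Psi(\bn)$. By Proposition \ref{prop-min} they are all equivalent.

The leading node of $\Theta_j$ is $\Sigma^{(j)}(n_j)$. The remaining diagonal blocks of $K$ and $L$ do not have the eigenvalues $\pm\beta_j$ and $\pm\alpha_j$. The blocks coupling them to the leading node can therefore be removed by a lower unitriangular $R_1$ and an upper unitriangular $R_2$, which leave the leading node unchanged. So the spectral part of $(K,r)$ at $\pm\beta_j$ is $(K^{(j)},r^{(j)})$, and that of $(L,s^T)$ at $\pm\alpha_j$ is $(L^{(j)},s^{(j)T})$.

Up to similarity, the same then holds in $\Theta_1$ for every $j$. Since $M$ is determined by \eqref{SE}, the node $\Theta_1$ is equivalent to $\Sigma(\bn)$. Thus $\Sigma(\bn)$ is regular and $\Psi(\bn)=W_{\Sigma(\bn)}$.
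\end{proof}

For one square, Theorem \ref{thm-G} says that the evolution is single-valued and rational. In the chart \eqref{chart}, with block indices $k,l\in\{i,j\}$, it reads
\begin{equation}\label{square}
\begin{aligned}
T_iT_ju&=u-(I,I)\left[\frac{I-a_l\bx_k\by_l}{b_k-a_l}\right]^{-1}\binom{\bx_i}{\bx_j},\\
T_iT_jv&=v+(\by_i,\by_j)\left[\frac{I-b_k\bx_k\by_l}{b_k-a_l}\right]^{-1}\binom{I}{I}.
\end{aligned}
\end{equation}

\begin{cor}\label{cor-MDC}
System \eqref{dM} is consistent around the cube. More precisely, suppose that Goursat data on a cube extend over the three faces at the origin and over one further face. Then they extend over all six faces, and the results agree.
\end{cor}

\begin{proof}
Let the further face be $n_3=1$. The paths with successive directions $(1,3,2)$, $(3,1,2)$, $(3,2,1)$ and $(2,3,1)$ give the same product of Lax matrices. This is all that the second part of the preceding proof uses, so $\det M(1,1,1)\neq0$. Theorem \ref{thm-G} now gives a solution on the cube, and uniqueness on each face.
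\end{proof}

\subsection{Solitons and multiple-pole solutions}\label{sec-3-2}

Let $\cK,\cL$ be constant invertible $N\times N$ matrices whose spectra are disjoint and contain no $a_j$ or $b_j$. Let $\Gamma(\bn)$ be the node \eqref{NF} with constant $r_2,s_2$ and the dispersion relations
\begin{equation}\label{disp}
T_jr_1=(\cK-b_j)(\cK-a_j)^{-1}r_1,\qquad T_js_1^T=s_1^T(\cL-a_j)(\cL-b_j)^{-1}.
\end{equation}
Where $\Gamma(\bn)$ is regular we put $X(\bn)=W_{\Gamma(\bn)}$. This matrix is holomorphic and invertible at all $\alpha_j,\beta_j$. Let $O_j$ be the elementary node of type $(a_j,b_j)$ with $\bx=\by=0$, and let $E_j=W_{O_j}$. Then $E_j^\flat=\diag((\lambda-a_j)I_h,(\lambda-b_j)I_{h'})$.

\begin{prop}\label{prop-sol}
Let $\Gamma(\bn)$ be regular. Then $\Gamma(\bn+\be_j)$ is regular if and only if the elementary node of type $(a_j,b_j)$ with
\begin{equation}\label{sol-planes}
\cA=\im X(\bn;\alpha_j)I_+,\qquad \cB=\im X(\bn;\beta_j)I_-
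\end{equation}
is regular. In that case the matrix $G_j$ of this node satisfies
\begin{equation}\label{dress}
G_jX(\bn)=X(\bn+\be_j)E_j .
\end{equation}
Consequently, on any box where $\Gamma$ is regular, \eqref{dM} is solved by these $G_j$ and
\begin{equation}\label{soliton}
u=s_1^TM_1^{-1}r_2,\qquad v=s_2^TM_2^{-1}r_1 .
\end{equation}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop-quot} to $\Gamma(\bn)\oplus O_j$ in both orders. By \eqref{eval}, the quotient by $\Gamma(\bn)$ is the elementary node with the spaces \eqref{sol-planes}. The quotient by $O_j$ is $\Gamma(\bn+\be_j)$. This follows from \eqref{eval} when $\cK,\cL$ are diagonalizable, and by continuity in general. Each quotient is regular exactly when the direct sum is, and the two factorizations give \eqref{dress}. Equation \eqref{dress} implies \eqref{dM-b} and $S(G_j)=\Delta_jS(X)$, and $U=S(X)$ is \eqref{soliton}.
\end{proof}

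We call \eqref{soliton} a \emph{Cauchy matrix solution}, and an \emph{$N$-soliton solution} if $\cK$ and $\cL$ are diagonal. In the latter case \eqref{M12} is solved entry by entry. Jordan blocks give multiple-pole solutions.

\begin{remark}\label{rem-KP}
For $h=h'=1$ and \eqref{special} these are the KP-type solutions of \cite[Sec.~3.2]{ZMZ}. Marking the objects of that paper with a bar, put
\[
\cK=\ii\bar K,\quad \cL=\ii\bar L,\quad r_1=\ii\bar r_1,\quad s_1=\bar s_1,\quad
r_2=-\ii(-1)^n\bar K^{-1}\bar r_2,\quad s_2=\ii(-1)^n\bar s_2 .
\]
Then \eqref{disp} holds up to equivalence, $M_2=\bar M$ and $M_1=\bar M-\bar K^{-1}\bar r_2\bar s_2^T$. The Sherman-Morrison formula turns \eqref{soliton} into
\[
\mu=\bar s_2^T\bar M^{-1}\bar r_1,\qquad
\nu=\frac{-\ii\,\bar s_1^T\bar M^{-1}\bar K^{-1}\bar r_2}{1-\bar s_2^T\bar M^{-1}\bar K^{-1}\bar r_2}.
\]
\end{remark}

\subsection{Completeness of the solitons}\label{sec-3-3}

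The matrices in \eqref{general} grow with $\bn$. A soliton solution, by contrast, is built from a fixed finite set of plane waves. We now determine which solutions are of this second kind on a given box.

A solution on $\Omega_{\bl}$ is \emph{nondegenerate} if, for every $j$ and any two consecutive edges of the $j$-th axis, with matrices $G$ and then $G'$,
\begin{equation}\label{nondeg}
\im G^\flat\cap\ker G'^\flat=0\qquad\text{at }\zeta=\alpha_j\text{ and at }\zeta=\beta_j .
\end{equation}
In the scalar case this says that $G'^\flat G^\flat$ is not the zero matrix at these two points. The condition is Zariski open and holds for $G=G'=E_j$. It therefore holds for generic Goursat data.

\begin{theorem}\label{thm-C}
For a solution of \eqref{dM} on $\Omega_{\bl}$ the following are equivalent.
\begin{itemize}
\item[(i)] It is nondegenerate.
\item[(ii)] It coincides with a Cauchy matrix solution on all vertices and edges of $\Omega_{\bl}$.
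\item[(iii)] It coincides there with an $N$-soliton solution, where $N=h(|\bl|+2)$.
\end{itemize}
\end{theorem}

The idea is to take for $X(0)$ essentially the inverse of $\Psi(\bl)$, with its zeros and poles moved slightly away from the lattice parameters. The error caused by moving them is removed by the implicit function theorem.

\begin{proof}
Clearly (iii) implies (ii). Under (ii), \eqref{dress} gives $G'^\flat G^\flat=X(\bn+2\be_j)(E_j^\flat)^2X(\bn)^{-1}$. At $\alpha_j$ and $\beta_j$ this has the same rank as $G^\flat$, which is (i).

Now assume (i). Directions with $\ell_j=0$ play no role and are omitted. Fix a monotone path $\gamma$ from $0$ to $\bl$ with directions $j_1,\dots,j_{|\bl|}$. The matrices of the given solution along $\gamma$ form a point $\xi^0$ of the manifold $\mathcal{P}=\prod_k\cE(a_{j_k},b_{j_k})$.

\smallskip
\noindent\emph{Step 1. Reading off the edges of a soliton solution.}
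Let $c_+$ be an $(h+h')\times h$ matrix function holomorphic near all $\alpha_j$. Let $c_-$ be an $(h+h')\times h'$ matrix function holomorphic near all $\beta_j$. Consider the following algorithm of Schur type. At step $k$, with $j=j_k$, take $G\in\cE(a_j,b_j)$ with $\cA=\im c_+(\alpha_j)$ and $\cB=\im c_-(\beta_j)$, and replace
\begin{equation}\label{Schur}
c_+\mapsto\frac{G^\flat c_+}{\lambda-a_j},\qquad c_-\mapsto\frac{G^\flat c_-}{\lambda-b_j}.
\end{equation}
The new functions are again holomorphic, by Proposition \ref{prop-el}. The algorithm succeeds if at each step the two spaces have dimensions $h,h'$ and define a regular node. Its output is then a point $\cR(c_+,c_-)\in\mathcal{P}$.

If $c_\pm$ depend holomorphically on parameters, then success is an open condition and $\cR$ is holomorphic. Multiplying $c_\pm$ by nonvanishing scalar functions does not change $\cR$. For $c_\pm=X(0)I_\pm$, the rule \eqref{Schur} is \eqref{dress}. So by Proposition \ref{prop-sol}, if the algorithm succeeds on these functions, then $\Gamma$ is regular along $\gamma$ and $\cR$ lists its Lax matrices there.

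\smallskip
\noindent\emph{Step 2. Two auxiliary factors.}
Put $\Psi^\sharp=\prod_j(\lambda-a_j)^{\ell_j}\,\Psi(\bl)^{-1}$. This is the product of the matrices $G^\sharp$ along any monotone path to $\bl$, the first edge standing on the left. Choose a path that runs along the whole $j$-th axis first. By Proposition \ref{prop-el}, condition \eqref{nondeg} reads $\ker G^\sharp\cap\im G'^\sharp=0$. The factors from the other directions are invertible at $\alpha_j,\beta_j$. Hence $\Psi^\sharp$ has rank $h$ at each $\alpha_j$ and rank $h'$ at each $\beta_j$.

We want a matrix $Y$ such that
\begin{equation}\label{rank}
\rank(\Psi^\sharp YI_+)(\alpha_j)=h,\qquad \rank(\Psi^\sharp YI_-)(\beta_j)=h'\qquad\text{for all }j,
\end{equation}
and $S(Y)=U(\bl)$. Choose a nonreal $a_0$ such that $a_0,a_0^*$ differ from all lattice parameters, and take $Y'\in\cE(a_0,a_0^*)$ in the chart \eqref{chart}. For $Y=Y'$, each condition in \eqref{rank} says that two subspaces of complementary dimensions are transversal. It is therefore the nonvanishing of a rational function of $(\bx,\by)$. None of these functions is identically zero. Indeed, for $\bx=0$ the space $\im Y'(\alpha_j)I_+$ runs through a dense cell of the Grassmannian as $\by$ varies, and so does $\im Y'(\beta_j)I_-$ for $\by=0$ as $\bx$ varies. Fix $Y'$ satisfying \eqref{rank}.

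Next, for $\rho>0$ and $\eta=(\eta_1,\eta_2)$, let $Y''_\eta\in\cE(-\ii\rho,\ii\rho)$ be given by $\bx=-\eta_1/(2\ii\rho)$ and $\by=\eta_2/(2\ii\rho)$. By \eqref{chart} its off-diagonal coefficients are
\[
B=\Big(I+\frac{\ii\eta_1\eta_2}{4\rho}\Big)^{-1}\eta_1,\qquad
C=\eta_2\Big(I-\frac{\ii\eta_1\eta_2}{4\rho}\Big)^{-1}.
\]
As $\rho\to\infty$, the map $\eta\mapsto(B,C)$ tends to the identity in $C^1$ on compact sets. At the same time $Y''_\eta(\zeta)\to-\sigma$ uniformly for bounded $\zeta,\eta$. Right multiplication by $-\sigma$ does not affect \eqref{rank}. So for a fixed large $\rho$, the family $Y_\eta=Y'Y''_\eta$ has a point $\eta^0$ at which \eqref{rank} holds, $S(Y_{\eta^0})=U(\bl)$, and the map $\eta\mapsto S(Y_\eta)$ has invertible differential.

\smallskip
\noindent\emph{Step 3. Moving the zeros and poles.}
For $\xi\in\mathcal{P}$ near $\xi^0$, represent its $k$-th component by matrices $r_1,r_2,s_1,s_2$ depending holomorphically on $\xi$. Let $G_{[k]}(\varepsilon,\xi)$ be the matrix of the elementary node with the same $r_1,r_2,s_1,s_2$ but of type $(a_{j_k}+k\varepsilon,\,b_{j_k}+k\varepsilon)$. This node is regular for small $\varepsilon$. Define
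\begin{equation}\label{X-eps}
X_{\varepsilon,\xi,\eta}=G_{[1]}^{-1}\cdots G_{[|\bl|]}^{-1}Y_\eta,\qquad
c_\pm=G_{[1]}^\sharp\cdots G_{[|\bl|]}^\sharp Y_\eta I_\pm .
\end{equation}
The functions $c_\pm$ are holomorphic in $(\zeta,\varepsilon,\xi,\eta)$ for $\zeta$ near the $\alpha_j,\beta_j$, including at $\varepsilon=0$.

We claim that $\cR(c_+,c_-)=\xi$ when $\varepsilon=0$ and $(\xi,\eta)$ is near $(\xi^0,\eta^0)$. By \eqref{rank}, all $c_+(\alpha_j)$ and $c_-(\beta_j)$ have full column rank. For $j=j_1$ their images lie in $\im G_{[1]}^\sharp=\ker G_{[1]}^\flat$, and hence are equal to these kernels. So the first step returns $G_{[1]}$. By \eqref{G-det}, it then deletes the factor $G_{[1]}^\sharp$ from $c_\pm$, up to nonvanishing scalars. The shorter products still have full column rank, and the claim follows by induction.

Therefore the map
\[
\mathcal{F}(\varepsilon,\xi,\eta)=\big(\cR(c_+,c_-),\ S(X_{\varepsilon,\xi,\eta})\big)
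\]
is defined and holomorphic near $(0,\xi^0,\eta^0)$, and
\[
\mathcal{F}(0,\xi,\eta)=\Big(\xi,\ S(Y_\eta)-\sum_kS\big(G_{[k]}(0,\xi)\big)\Big).
\]
At $(\xi^0,\eta^0)$ this equals $(\xi^0,U(0))$. Its differential in $(\xi,\eta)$ is block triangular and invertible. By the implicit function theorem, for each small $\varepsilon$ there is $(\xi,\eta)$ with $\mathcal{F}(\varepsilon,\xi,\eta)=(\xi^0,U(0))$.

Fix such a point with $\varepsilon\neq0$. The matrix $X_{\varepsilon,\xi,\eta}$ is a product of $|\bl|+2$ elementary matrices. Their parameters are nonzero, pairwise distinct and different from all $a_j,b_j$. The product node is thus regular and separated. Its $K$ and $L$ are diagonalizable, since their diagonal blocks are diagonalizable and have disjoint spectra. Bring it to the form \eqref{NF} with diagonal $\cK,\cL$ of order $h(|\bl|+2)$, and call it $\Gamma(0)$.

The functions $c_\pm$ differ from $X(0)I_\pm$ by the factor $\prod_k(\lambda-a_{j_k}-k\varepsilon)$, which does not vanish at any $\alpha_j,\beta_j$. By Step 1, the soliton solution generated by $\Gamma(0)$ is regular along $\gamma$ and has the given Lax matrices there. It also has the given value $U(0)$.

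\smallskip
\noindent\emph{Step 4. From the path to the box.}
Let $\Psi$ and $G_j$ belong to the given solution, and put $E(\bn)=\prod_jE_j^{n_j}$. Step 3 and \eqref{dress} give $\Psi(\bl)X(0)=X(\bl)E(\bl)$. For $\bn\in\Omega_{\bl}$ define
\[
\check X(\bn):=\Psi(\bn)X(0)E(\bn)^{-1}=\Psi(\bn)\Psi(\bl)^{-1}X(\bl)E(\bl-\bn).
\]
The matrix $\Psi(\bn)\Psi(\bl)^{-1}$ is a polynomial divided by $\prod_j(\lambda-a_j)^{\ell_j-n_j}$. The second expression therefore shows that $\check X(\bn)I_+$ is holomorphic at all $\alpha_j$, and $\check X(\bn)I_-$ at all $\beta_j$. From $G_j^\flat(\bn)\check X(\bn)=\check X(\bn+\be_j)E_j^\flat$ we get, on every edge of the box,
\begin{equation}\label{kill}
\big(G_j^\flat(\bn)\check X(\bn)I_+\big)(\alpha_j)=0,\qquad \big(G_j^\flat(\bn)\check X(\bn)I_-\big)(\beta_j)=0 .
\end{equation}

Suppose that $\Gamma(\bn)$ is regular and $X(\bn)=\check X(\bn)$, as is true at $\bn=0$. By \eqref{kill} and a count of dimensions, the spaces \eqref{sol-planes} are those of $G_j(\bn)$. Proposition \ref{prop-sol} shows that $\Gamma(\bn+\be_j)$ is regular, that the soliton solution has the matrix $G_j(\bn)$ on this edge, and that $X(\bn+\be_j)=\check X(\bn+\be_j)$. By induction the two solutions agree on all edges. Since they share $U(0)$, they also agree on all vertices.
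\end{proof}

\begin{remark}\label{rem-sharp}
If \eqref{rank} holds with $Y=I$, as it does generically, the factor $Y'$ can be omitted and $N=h(|\bl|+1)$ suffices. For $h=h'=1$ no smaller number works for all such data. Consider the solution $u=1$, $v=-1$, $G_j=E_j$. If it is a Cauchy matrix solution of order $N$, then by \eqref{W-NF} the $(1,2)$ entry of $X(0)$ is $\zeta\varphi(\lambda)/\det(\lambda-\cK)$, with $\varphi$ monic of degree $N-1$. Since $X(\bl)=E(\bl)X(0)E(\bl)^{-1}$ is holomorphic at all $\beta_j$, the polynomial $\prod_j(\lambda-b_j)^{\ell_j}$ divides $\varphi$. Hence $N\geq|\bl|+1$.
\end{remark}

\begin{cor}\label{cor-all}
Among the configurations \eqref{dM-a} on a finite box, the solutions of \eqref{dM-b} are exactly the limits of soliton solutions. Hence an equation that is continuous in the vertex and edge variables on the box holds for all soliton solutions if and only if it is a consequence of \eqref{dM}.
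\end{cor}

\begin{proof}
Equation \eqref{dM-b} is a closed condition. By Theorem \ref{thm-G}, the solvable Goursat data form an open set on which the solution is continuous. The nondegenerate data are dense in this set, and Theorem \ref{thm-C} applies to them.
\end{proof}

The four families of \cite{MZ} are polynomial relations in $\mu,\nu,P,Q$ that hold on the KP-type solitons. There, as here, $P$ and $Q$ are the roots that are rational in the soliton data and equal $2p$ and $2/q$ when $r_2=s_2=0$. By Remark \ref{rem-KP} and Corollary \ref{cor-all}, every solution of \eqref{ZC} satisfies all four families at once, and the scheme can yield no further polynomial relation independent of \eqref{ZC}.

\section{Reduction to a discrete matrix Fokas-Lenells equation}\label{sec-4}

In this section $\beta_j=\alpha_j^*$, so that $b_j=a_j^*$. The \emph{discrete matrix FL equation} is \eqref{dM} with
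\begin{equation}\label{red}
v=-u^\dagger,\qquad G_j(\zeta^*)^\dagger G_j(\zeta)=I .
\end{equation}
A matrix function with the second property is called \emph{unitary}.

A node is \emph{self-adjoint} if $L=K^\dagger$, $s^T=r^\dagger$ and $M^\dagger=-M$. For a separated node the last condition follows from the first two. If a self-adjoint node is regular, then $W_\Sigma$ is unitary by \eqref{W-prop}, and $S(W_\Sigma)$ is skew-Hermitian. The formulae of Sec.~\ref{sec-2-1} show that self-adjointness is preserved by inverses, products, direct sums, quotients, and equivalences with $R_2^{-1}=R_1^\dagger$.

\begin{prop}\label{prop-reg}
A separated self-adjoint node is regular if and only if $(K,r)$ is controllable.
\end{prop}

\begin{proof}
One implication is in Proposition \ref{prop-min}. For the other, pass to the normal form. Then $M_1=-M_2^\dagger$ and
\[
M_2+M_2^\dagger=r_2r_2^\dagger,\qquad -\cK M_2^\dagger-M_2\cK^\dagger=r_1r_1^\dagger .
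\]
Let $M_2z=0$. Multiplying the first equation by $z^\dagger$ and $z$ gives $r_2^\dagger z=0$, and then $M_2^\dagger z=0$. In the same way the second gives $r_1^\dagger z=0$, and then $M_2\cK^\dagger z=0$. So $\ker M_2\oplus\ker M_2$ is invariant under $K^\dagger$ and annihilated by $r^\dagger$. By controllability it is zero, and $M_1,M_2$ are invertible.
\end{proof}

In particular, every $(r_1,r_2)$ of rank $h$ gives a regular self-adjoint elementary node. Conversely, if $G\in\cE(a_j,b_j)$ is unitary, then $G^\flat(\beta_j)^\dagger=G^\sharp(\alpha_j)$. Proposition \ref{prop-el} gives $\cA=\cB^\perp$, so we may take $s^T=r^\dagger$. The unitary Lax matrices thus form a whole Grassmannian.

\begin{theorem}\label{thm-R}
Prescribe any $u(0)$ and any unitary matrices in $\cE(a_j,a_j^*)$ on the edges of the $j$-th coordinate axis of $\mathbb{Z}^d$, $j=1,\dots,d$.
\begin{itemize}
\item[(i)] These data extend to a unique solution of \eqref{dM}, \eqref{red} on all of $\mathbb{Z}^d$. In the positive orthant it is given by \eqref{general}.
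\item[(ii)] If the solution is nondegenerate on $\Omega_{\bl}$, it coincides there with an $N$-soliton solution, $N=h(|\bl|+2)$, that is regular and satisfies \eqref{red} on all of $\mathbb{Z}^d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose the nodes $\Sigma_{j,k}$ self-adjoint. Each $\Sigma^{(j)}(n_j)$ is regular and separated, so $(K^{(j)},r^{(j)})$ is controllable. The spectra of the $K^{(j)}$ are disjoint, so their direct sum is controllable too. By Proposition \ref{prop-reg} every $\Sigma(\bn)$ is regular. Theorem \ref{thm-G} gives a unique solution in the positive orthant, and self-adjointness gives \eqref{red}.

Reversing the $j$-th direction replaces $G_j$ by its inverse and exchanges $a_j$ with $b_j$. So the same argument works in every orthant. The solutions agree on common boundaries by uniqueness, and each elementary square lies in a closed orthant.

(ii) We repeat the proof of Theorem \ref{thm-C} over the reals. A nonzero rational function of $(\bx,\by)$ cannot vanish identically on the real form $\by=-\bx^\dagger$, so $Y'$ can be chosen unitary. Restrict to $\eta_2=-\eta_1^\dagger$, which makes $Y''_\eta$ unitary. Let $\xi$ run over the unitary points of $\mathcal{P}$, with real-analytic self-adjoint representatives, and take $\varepsilon$ real.

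The node of $X_{\varepsilon,\xi,\eta}$ is then self-adjoint. For $\varepsilon\neq0$ this property is preserved by \eqref{disp}, so $\cR$ consists of unitary matrices by \eqref{dress}. For $\varepsilon=0$ we have $\cR=\xi$. Hence $\mathcal{F}$ takes its values among unitary points and skew-Hermitian matrices. Its real differential in $(\xi,\eta)$ is again triangular and invertible. Steps 3 and 4 now give the required soliton solution, with self-adjoint $\Gamma(\bn)$.

In the normal form, controllability means that no left eigenvector $w$ of $\cK$ has $wr_1=0$ and $wr_2=0$. This condition is invariant under \eqref{disp}, and it holds at $\bn=0$. By Proposition \ref{prop-reg}, $\Gamma(\bn)$ is regular everywhere.
\end{proof}

For $h=h'=1$ the matrix $G^\sharp$ is the adjugate of $G^\flat$, so unitarity means $C=-B^*$ and $D=A^*$. Under \eqref{special} with real $p,q$, the reduction \eqref{red} therefore says that $\nu=\mu^*$ and that $P,Q$ are real.

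\begin{cor}
Let $p,q>0$ and $pq\neq1$. Prescribe complex values of $\mu$ on the two axes, with $|\wt\mu+\mu|^2\leq2p$ on the $n$-axis and $|\wh\mu-\mu|^2\leq2/q$ on the $m$-axis. Put $\nu=\mu^*$ and choose any signs of $P,Q$ there. These data extend to a unique solution of \eqref{ZC} on $\mathbb{Z}^2$. It has $\nu=\mu^*$, obeys both inequalities everywhere, and satisfies both equations of \eqref{ZMZ}.
\end{cor}

Away from the axes the signs of $P$ and $Q$ are fixed by the evolution. We note also that the solitons of Theorem \ref{thm-R} realize the local reduction within the KP-type scheme, whereas \cite{MZ} realizes it within the AKNS-type scheme.

\section{Continuum limits}\label{sec-5}

We keep \eqref{special} but allow $\nu\in\mathbb{C}^{h\times h'}$ and $\mu\in\mathbb{C}^{h'\times h}$. The limits below are formal expansions on smooth fields. Equations \eqref{field} become
\begin{subequations}\label{field-mu}
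\begin{align}
&(\wh{\wt\mu}-\wt\mu)A_1+\wh D_1(\wh\mu-\mu)+\wt D_2(\wt\mu+\mu)-(\wh{\wt\mu}+\wh\mu)A_2=0,\\
&\wh A_1(\wh\nu-\nu)+(\wh{\wt\nu}-\wt\nu)D_1+\wt A_2(\wt\nu+\nu)-(\wh{\wt\nu}+\wh\nu)D_2=0 .
\end{align}
\end{subequations}
We take the roots of \eqref{quad} near $A_j=-a_j$, $D_j=-b_j$. With $f$ as in \eqref{PQ} and $f'=(\wt\mu+\mu)(\wt\nu+\nu)$, they are
\[
A_1=-\tfrac12\big[f+\ii(4p^2-f^2)^{1/2}\big],\qquad D_1=-\tfrac12\big[f'-\ii(4p^2-f'^2)^{1/2}\big],
\]
and similarly for $A_2,D_2$.

\subsection{Semi-discrete matrix Mikhailov model}

Put $x=m/q$ and let $q\to\infty$. Then $A_2=-\ii/q+O(q^{-2})$ and $D_2=\ii/q+O(q^{-2})$. The terms of order $1/q$ in \eqref{field-mu} give
\begin{equation}\label{semi}
\wt\mu_xA_1+D_1\mu_x+2\ii(\wt\mu+\mu)=0,\qquad
A_1\nu_x+\wt\nu_xD_1-2\ii(\wt\nu+\nu)=0 .
\end{equation}
For scalar fields this is the symmetric semi-discrete model of \cite{MZ}.

\subsection{Continuous matrix Mikhailov model}

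Put $t=n/p$ and let $p\to\infty$. Then $A_1=-\ii p-2\nu\mu+O(1/p)$ and $D_1=\ii p-2\mu\nu+O(1/p)$. System \eqref{semi} tends to
\begin{equation}
\mu_{xt}-4\mu-2\ii(\mu\nu\mu_x+\mu_x\nu\mu)=0,\qquad
\nu_{xt}-4\nu+2\ii(\nu\mu\nu_x+\nu_x\mu\nu)=0 .
\end{equation}
This is the matrix form of \eqref{MM}. The reduction \eqref{red} becomes $\nu=\mu^\dagger$ and gives the matrix FL equation.

\section{Concluding remarks}\label{sec-6}

We have shown that the solitons of the Cauchy matrix scheme determine one lattice system, namely \eqref{dM}, and that they reproduce each of its nondegenerate solutions on any finite box. The system has a Lax pair, is multidimensionally consistent, and is solved by \eqref{general}. Its FL reduction has no singularities. The model \eqref{ZMZ} and its later variants are consequences of the scalar case.

Some points remain open. First, our solution theorems concern \eqref{ZC}. They do not cover solutions of \eqref{ZMZ} that violate \eqref{ZC} on squares with $\delta=0$, although by Corollary \ref{cor-all} such solutions are not limits of the solitons \eqref{soliton}. Second, the least $N$ that works for all nondegenerate scalar data is either $|\bl|+1$ or $|\bl|+2$, and we have not decided which. Third, the solitons in Theorem \ref{thm-C} depend on the box, and all but two pairs of their eigenvalues lie near the lattice parameters. The theorem therefore says nothing about long-time behaviour.

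The proof of Theorem \ref{thm-C} uses mainly the fact that a lattice step and a soliton are described by matrices of the same kind. It would be natural to try it on other lattice equations obtained by the Cauchy matrix approach.

\appendix
\section{Proof of Theorem \ref{thm-Lax}}

We first show that for $h=h'=1$ a matrix $G$ of the shape \eqref{G} lies in $\cE(a,b)$ exactly when
\begin{equation}\label{scalar-el}
AD=ab,\qquad A+D-BC=-a-b .
\end{equation}
Necessity follows from \eqref{G-det}. Conversely, \eqref{scalar-el} gives $(A+b)(D+b)=bBC$, so we can write
\[
\begin{pmatrix}A+b&B\\ C&(D+b)/b\end{pmatrix}=\binom{s_1}{s_2}(r_1,r_2).
\]
Take $K,M,r,s$ as in \eqref{NF} with $\cK=b$ and $M_1=M_2=1$, and define $L$ by \eqref{SE}. Then $W_\Sigma=G$, and the determinant formula in \eqref{W-prop} gives $L^2=aI$.

Under \eqref{special}, the solutions of \eqref{scalar-el} are
\[
A_1=-\tfrac12(f+\ii P),\quad D_1=-\tfrac12(f-\ii P),\quad A_2=-\tfrac12(g+\ii Q),\quad D_2=-\tfrac12(g-\ii Q).
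\]
We have $\cU=\sigma^{n+1}G_1^\flat\sigma^n$ and $\cV=\sigma^nG_2^\flat\sigma^n$. Hence \eqref{dM-b} is \eqref{ZC}.

The determinants of $\cU$ and $\cV$ do not depend on the site. So \eqref{ZC} is equivalent to $Z_+=Z_-$, where $Z_+=\cV\operatorname{adj}\cU$ and $Z_-=(\operatorname{adj}\wh{\cU})\wt{\cV}$. Multiplying out gives
\[
Z_+-Z_-=\begin{pmatrix}z\lambda+z'&\zeta z_{12}\\ \zeta z_{21}&z\lambda+z''\end{pmatrix},
\]
with $z'=\wh D_1\wt A_2-A_2D_1$, $z''=D_2A_1-\wh A_1\wt D_2$, $2z_{21}=-F_1$ and
\begin{align*}
2z={}&(\wt\nu+\wh\nu)(\mu+\wh{\wt\mu})-(\wt\mu+\wh\mu)(\nu+\wh{\wt\nu})+\ii(Q-P+\wh P-\wt Q),\\
2z_{12}={}&-(\wt\mu+\wh\mu)(\wh{\wt\nu}+\nu)(\wh{\wt\nu}+\wh\nu-\wt\nu-\nu)\\
&-\ii\big[(\wh\nu-\nu)P+(\wt\nu+\nu)Q+(\wt\nu-\wh{\wt\nu})\wh P+(\wh\nu+\wh{\wt\nu})\wt Q\big].
\end{align*}
Comparison with \eqref{ZMZ} gives $F_2=2z_{12}+2(\wt\nu-\wh\nu)z$. Thus \eqref{ZC} implies $F_1=F_2=0$.

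Conversely, let $F_1=F_2=0$, so that $z_{21}=0$ and $z_{12}=(\wh\nu-\wt\nu)z$. Put $H=(Z_++Z_-)/2$. The identity $\det Z_+=\det Z_-$ becomes
\begin{equation}\label{lin}
z''H_{11}+z'H_{22}+zH_0=0,\qquad H_0:=\lambda(H_{11}+H_{22})+(\wt\nu-\wh\nu)\zeta H_{21}.
\end{equation}
Here $H_{11},H_{22},H_0$ are polynomials in $\lambda$ of degree at most two. Let $\delta$ be the determinant whose rows are their coefficients of $(\lambda^2,\lambda,1)$. If $\delta\neq0$, then \eqref{lin} forces $z=z'=z''=0$, and so $Z_+=Z_-$. This proves the theorem.

At $\mu=\nu=0$, $P=\wh P=2p$, $Q=\wt Q=2/q$, the rows are $(-1,-\kappa,-p/q)$, $(1,-\kappa,p/q)$ and $(-2\kappa,0,0)$, with $\kappa=\ii(p-1/q)$. Hence $\delta=-4(p-1/q)^2p/q\neq0$.

Finally, let $p,q\to\infty$ with $\mu$, $\nu$, $q(\wh\mu-\mu)$, $q(\wh\nu-\nu)$ bounded and with $P\sim2p$, $Q\sim2/q$. The rows are then
\[
\big(\mp1,\ -\ii p+O(1),\ \mp(p/q)(1+o(1))\big),\qquad \big(-2\ii p+O(1),\ O(p/q),\ 0\big).
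\]
Hence $\delta=-4p^3q^{-1}(1+o(1))$, which is nonzero for large $p$ and $q$.

\end{document}
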